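\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rot}{\mathop\mathrm{rot}}
\renewcommand{\div}{\mathop\mathrm{div}}

\title[Lieb--Thirring inequalities on the sphere by symmetrization]
{Lieb--Thirring inequalities on the sphere by symmetrization of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Lieb--Thirring inequalities of Ilyin and Laptev
for scalar and vector functions on $\mathbb{S}^2$, on domains on
$\mathbb{S}^2$, and on $\mathbb{T}^2$. It consists of a symmetric splitting of
the product of two functions, followed by Bessel's inequality and Parseval's
identity. On the sphere it gives the constant $1/\pi$ in place of $9/(4\pi)$.
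With other weights in the splitting the same proof gives $1/4$ on
$\mathbb{S}^2$ and $\mathbb{T}^2$, which improves the bound $3\pi/32$ of
Ilyin, Laptev and Zelik.
\end{abstract}

\subjclass[2010]{35P15, 26D10, 35Q30.}
\keywords{Lieb--Thirring inequalities, Orthonormal families, Spherical harmonics}

\maketitle

\section{Introduction}\label{sec1}

The Lieb--Thirring bound \cite{LT} for the sum of the negative eigenvalues of
$-\Delta-V$ in $L_2(\mathbb{R}^2)$ is dual to the inequality
\begin{equation}\label{LT}
\int\rho^2\le\mathrm{k}\sum_{j=1}^N\|\nabla\psi_j\|^2,
\qquad \rho:=\sum_{j=1}^N|\psi_j|^2,
\end{equation}
in which $\{\psi_j\}_{j=1}^N\subset H^1$ is an arbitrary orthonormal family in
$L_2$ and $\mathrm{k}$ does not depend on $N$. The same inequality holds for
functions with zero mean on the sphere $\mathbb{S}^2$ and on the torus
$\mathbb{T}^2=[0,2\pi]^2$. Explicit values of $\mathrm{k}$ are needed there for
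dimension estimates of Navier--Stokes attractors.

Ilyin and Laptev \cite{IL} proved \eqref{LT} on $\mathbb{S}^2$ with
$\mathrm{k}=9/(4\pi)$, along with its versions for vector fields, for domains,
and for the torus. (We quote the preprint of April 2018. The constant was
later lowered to $3/(2\pi)$, see \cite[Section~1]{ILZ}.) The smallest value on
$\mathbb{S}^2$ and $\mathbb{T}^2$ that we have found in the literature is
\[
\mathrm{k}=\frac{3\pi}{32}=0.2945\dots\,.
\]
It was obtained in \cite{ILZ} by adapting \cite{FHJN}, and its proof involves
asymptotic and numerical estimates of certain series.

All these results rest on the method of Rumin \cite{Rumin}, which has been the
shortest route to \eqref{LT} known to us; see \cite{Nam} for a survey and
\cite{SS} for a recent variant. In that method one writes the right-hand side
of \eqref{LT} as an integral of high-energy densities over an auxiliary energy
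$E$, and bounds the low-energy density by $CE$ using Bessel's inequality. The
triangle inequality then bounds the high-energy density from below by
$(\sqrt\rho-\sqrt{CE})_+^2$, and this is integrated in $E$.

In this note we keep only the step involving Bessel's inequality. Since
\[
\rho^2=\sum_{i,j=1}^N|\psi_i\psi_j|^2,
\]
we expand the product $\psi_i\psi_j$ in eigenfunctions and sort the terms
according to which factor has the lower frequency. The two halves are
interchanged by $i\leftrightarrow j$, so it suffices to estimate one of them.
Bessel's inequality removes the low-frequency factor, and Parseval's identity
for the other factor produces the gradient. There is no auxiliary energy, no
nonlinear lower bound to integrate, and no parameter to optimize.

The splitting is a version of Bony's paraproduct decomposition \cite{Bony}.
The approaches to \eqref{LT} closest to ours in spirit are those of Kashin
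\cite{Kashin} and Sabin \cite{Sabin}, who also decompose the functions
$\psi_j$ into frequency blocks. They rely on the Littlewood--Paley theorem,
which we do not need.

In Section~\ref{sec2} we prove all the Lieb--Thirring inequalities of
\cite{IL}, each with a smaller constant:
\begin{itemize}
\item[] for scalar functions with zero mean on $\mathbb{S}^2$, with $1/\pi$ in
place of $9/(4\pi)$;
\smallskip
\item[] for tangent vector fields, with $2/\pi$ in place of $9/(2\pi)$, and
with $1/\pi$ in place of $9/(4\pi)$ if they are divergence free or curl free;
\smallskip
\item[] for scalar functions in $H^1_0(\Omega)$, $\Omega\subset\mathbb{S}^2$,
with $\frac4{4\pi-|\Omega|}$ in place of
$\frac2\pi\,\frac{4\pi+|\Omega|}{4\pi-|\Omega|}$;
\smallskip
\item[] for scalar functions with zero mean on $\mathbb{T}^2$, with $4/\pi^2$
in place of $6/\pi^2$.
\end{itemize}
Section~\ref{sec3} is a supplement that is not needed for these results. There
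we smooth the splitting and obtain $\mathrm{k}=1/4$ on both $\mathbb{S}^2$ and
$\mathbb{T}^2$.

\section{Inequalities on the sphere and on the torus}\label{sec2}

Functions may be complex valued, and $(\cdot,\cdot)$, $\|\cdot\|$ denote the
scalar product and the norm in $L_2$. We use two classical facts \cite{SW}.
The real spherical harmonics $Y_n^k$, $n\ge0$, $1\le k\le2n+1$, form an
orthonormal basis of $L_2(\mathbb{S}^2)$ with $-\Delta Y_n^k=n(n+1)Y_n^k$. They
satisfy the addition formula
\begin{equation}\label{add}
\sum_{k=1}^{2n+1}Y_n^k(s)^2=\frac{2n+1}{4\pi},\qquad s\in\mathbb{S}^2.
\end{equation}
We write $\Pi_n\psi=\sum_k(\psi,Y_n^k)Y_n^k$, so that
$\|\nabla\psi\|^2=\sum_n n(n+1)\|\Pi_n\psi\|^2$.

\subsection*{Scalar functions}

\begin{theorem}\label{Th:S2}
If $\psi_1,\dots,\psi_N\in H^1(\mathbb{S}^2)$ are orthonormal in $L_2$ and have
zero mean, then for $\rho=\sum_{j=1}^N|\psi_j|^2$ we have
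\begin{equation}\label{LTS2}
\int_{\mathbb{S}^2}\rho^2\,dS\le\frac1\pi\sum_{j=1}^N\|\nabla\psi_j\|^2.
\end{equation}
\end{theorem}

\begin{proof}
Let $n,m$ run from $1$ to $L$, and put $\psi_j^L=\sum_n\Pi_n\psi_j$. Let
$\theta_{nm}$ be $1$, $\frac12$, $0$ for $n<m$, $n=m$, $n>m$, respectively.
Since $\theta_{nm}+\theta_{mn}=1$,
\[
\psi_i^L\psi_j^L=b_{ij}+b_{ji},\quad\text{where}\quad
b_{ij}=\sum_n(\Pi_n\psi_i)\,h_{nj},\quad
h_{nj}=\sum_m\theta_{nm}\Pi_m\psi_j .
\]
For fixed $j$ and $s$ we have $b_{ij}(s)=(\psi_i,g)$, where the function
$g=\sum_{n,k}\overline{h_{nj}(s)Y_n^k(s)}\,Y_n^k$ does not depend on $i$. By
Bessel's inequality and \eqref{add},
\begin{equation}\label{bessel}
\sum_i|b_{ij}(s)|^2\le\|g\|^2=\sum_n\frac{2n+1}{4\pi}\,|h_{nj}(s)|^2 .
\end{equation}
Hence, by Parseval's identity for $h_{nj}$,
\begin{equation}\label{chain}
\begin{aligned}
\int_{\mathbb{S}^2}\Bigl(\sum_j|\psi_j^L|^2\Bigr)^2dS
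&=\sum_{i,j}\|b_{ij}+b_{ji}\|^2\le4\sum_{i,j}\|b_{ij}\|^2\\
&\le\frac1\pi\sum_{j,m}\Bigl(\sum_n(2n+1)\theta_{nm}^2\Bigr)\|\Pi_m\psi_j\|^2 .
\end{aligned}
\end{equation}
The inner sum is $m^2-1+\frac14(2m+1)\le m(m+1)$, so the last expression is at
most $\frac1\pi\sum_j\|\nabla\psi_j\|^2$. As $L\to\infty$ along a subsequence,
$\psi_j^L\to\psi_j$ almost everywhere, and Fatou's lemma gives \eqref{LTS2}.
\end{proof}

\begin{remark}\label{R:gen}
Up to \eqref{chain} we used only the following. The $\Pi_n$ are mutually
orthogonal projections of finite rank with $\psi_j=\sum_n\Pi_n\psi_j$. The
range of $\Pi_n$ has an orthonormal basis $\{y_n^k\}_k$ for which
$\sum_k|y_n^k(s)|^2$ is a constant $\mu_n$. The weights are real and
$\theta_{nm}+\theta_{mn}=1$. Under these assumptions the same lines prove that
\begin{equation}\label{gen}
\int\rho^2\le4\sum_{j,m}\Bigl(\sum_n\mu_n\theta_{nm}^2\Bigr)\|\Pi_m\psi_j\|^2 .
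\end{equation}
In the rest of this section $\theta_{nm}$ takes the values $1,\frac12,0$ as
above.
\end{remark}

\subsection*{Vector functions}

We regard tangent vectors as elements of $\mathbb{R}^3$, denote the outward
unit normal by $\mathbf{n}$, and put $\rot u=-\div(\mathbf{n}\times u)$. By the
Hodge decomposition the fields
\[
v_n^k=\frac{\nabla Y_n^k}{\sqrt{n(n+1)}},\qquad w_n^k=\mathbf{n}\times v_n^k,
\qquad n\ge1,\quad 1\le k\le 2n+1,
\]
form an orthonormal basis of $L_2(T\mathbb{S}^2)$. Applying $\Delta$ to
\eqref{add}, as in \cite{IL}, we find
\begin{equation}\label{addvec}
\sum_k|v_n^k(s)|^2=\sum_k|w_n^k(s)|^2=\frac{2n+1}{4\pi}.
\end{equation}
For $u\in H^1(T\mathbb{S}^2)$ integration by parts gives
\begin{equation}\label{parts}
(u,v_n^k)=-\frac{(\div u,Y_n^k)}{\sqrt{n(n+1)}},\qquad
(u,w_n^k)=-\frac{(\rot u,Y_n^k)}{\sqrt{n(n+1)}}.
\end{equation}

\begin{theorem}\label{Th:vec}
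If $u_1,\dots,u_N\in H^1(T\mathbb{S}^2)$ are orthonormal in $L_2$, then for
$\rho=\sum_{j=1}^N|u_j|^2$ we have
\begin{equation}\label{LTvec}
\int_{\mathbb{S}^2}\rho^2\,dS\le\frac2\pi\sum_{j=1}^N
\bigl(\|\div u_j\|^2+\|\rot u_j\|^2\bigr).
\end{equation}
If $\div u_j=0$ for all $j$, or $\rot u_j=0$ for all $j$, then $2/\pi$ can be
replaced by $1/\pi$.
\end{theorem}

\begin{proof}
We check that \eqref{gen} holds for vector fields, with the tensor product
taking the place of the product. In the Hilbert--Schmidt norm
$|a\otimes b|=|a||b|$, so that $\rho^2=\sum_{i,j}|u_i\otimes u_j|^2$. With
$u_j^L$ and $h_{nj}$ defined as before,
\[
u_i^L\otimes u_j^L=b_{ij}+b_{ji}^{\,T},\qquad
b_{ij}=\sum_n\Pi_nu_i\otimes h_{nj}.
\]
The $(\alpha,\beta)$ entry of the matrix $b_{ij}(s)$ is
$(u_i,g_{\alpha\beta})$, where
\[
g_{\alpha\beta}=\sum_{n,k}\overline{y_n^k(s)_\alpha\,h_{nj}(s)_\beta}\;y_n^k .
\]
Bessel's inequality, summed over $\alpha$ and $\beta$, gives
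$\sum_i|b_{ij}(s)|^2\le\sum_n\mu_n|h_{nj}(s)|^2$. This is the analogue of
\eqref{bessel}, and \eqref{gen} follows as before.

Now let $\Pi_n$ project onto the span of the fields $v_n^k$ and $w_n^k$,
$1\le k\le 2n+1$. Then $\mu_n=(2n+1)/(2\pi)$ by \eqref{addvec}, and by
\eqref{parts}
\[
\sum_m m(m+1)\|\Pi_mu\|^2=\|\div u\|^2+\|\rot u\|^2 .
\]
Since $\sum_{n\ge1}(2n+1)\theta_{nm}^2\le m(m+1)$, we obtain \eqref{LTvec}. If
all $\div u_j$ vanish, then by \eqref{parts} only the $w_n^k$ are needed, and
if all $\rot u_j$ vanish, only the $v_n^k$ are needed. In both cases $\mu_n$ is
halved.
\end{proof}

After extension by zero the theorem also covers families in
$H^1_0(\Omega,T\mathbb{S}^2)$ for every domain $\Omega\subseteq\mathbb{S}^2$.

\subsection*{Domains on the sphere}

\begin{theorem}\label{Th:Omega}
Let $\Omega\subset\mathbb{S}^2$ be a domain of area $|\Omega|<4\pi$. If
$\psi_1,\dots,\psi_N\in H^1_0(\Omega)$ are orthonormal in $L_2$, then for
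$\rho=\sum_{j=1}^N|\psi_j|^2$ we have
\[
\int_\Omega\rho^2\,dS\le\frac4{4\pi-|\Omega|}\sum_{j=1}^N\|\nabla\psi_j\|^2 .
\]
\end{theorem}

\begin{proof}
Extend the $\psi_j$ by zero and let $n,m$ in \eqref{gen} start from $0$. The
sum $\sum_{n\ge0}(2n+1)\theta_{nm}^2=m^2+\frac14(2m+1)$ equals $\frac14$ for
$m=0$ and is at most $m(m+1)$ for $m\ge1$. Therefore
\[
\int_\Omega\rho^2\,dS\le\frac1\pi\sum_j
\Bigl(\|\nabla\psi_j\|^2+\frac14\|\Pi_0\psi_j\|^2\Bigr).
\]
Put $\omega=|\Omega|/(4\pi)$. The Cauchy--Schwarz inequality on $\Omega$ and
the bound $n(n+1)\ge2$ for $n\ge1$ give
\[
\|\Pi_0\psi_j\|^2\le\omega\|\psi_j\|^2
\le\omega\Bigl(\|\Pi_0\psi_j\|^2+\frac12\|\nabla\psi_j\|^2\Bigr).
\]
The constant is thus at most
$\frac1\pi\bigl(1+\frac{\omega}{8(1-\omega)}\bigr)\le\frac1{\pi(1-\omega)}
=\frac4{4\pi-|\Omega|}$.
\end{proof}

\subsection*{The square torus}

\begin{theorem}\label{Th:T2}
If $\psi_1,\dots,\psi_N\in H^1(\mathbb{T}^2)$ are orthonormal in $L_2$ and have
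zero mean, then for $\rho=\sum_{j=1}^N|\psi_j|^2$ we have
\[
\int_{\mathbb{T}^2}\rho^2\,dx\le\frac4{\pi^2}\sum_{j=1}^N\|\nabla\psi_j\|^2 .
\]
\end{theorem}

\begin{proof}
For $n\ge1$ let $\Pi_n$ project onto the span of the $8n$ functions
$e^{ik\cdot x}/(2\pi)$ with $k\in\mathbb{Z}^2$, $\max(|k_1|,|k_2|)=n$. Then
$\mu_n=2n/\pi^2$ and
\[
\sum_n\mu_n\theta_{nm}^2=\frac{m(m-1)+m/2}{\pi^2}\le\frac{m^2}{\pi^2}.
\]
As $\sum_mm^2\|\Pi_m\psi\|^2\le\|\nabla\psi\|^2$, the claim follows from
\eqref{gen}.
\end{proof}

\section{Smooth weights and the constant $1/4$}\label{sec3}

The weights in \eqref{gen} are at our disposal. We build them from the function
\begin{equation}\label{F}
F(t,\tau)=\frac{\tau^2}{t^2+\tau^2},\qquad
F(t,\tau)+F(\tau,t)=1,\qquad
\int_0^\infty F(t,\tau)^2dt=\frac{\pi\tau}4 ,
\end{equation}
where $t,\tau>0$. Up to scaling, this is the multiplier used in \cite{ILZ}
following \cite{FHJN}. We average it over cells, so that the series can be
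compared directly with the integral in \eqref{F}.

\begin{theorem}\label{Th:quarter}
Theorems~\ref{Th:S2} and~\ref{Th:T2} hold with the constant $1/4$.
Theorem~\ref{Th:vec} holds with $1/2$ and $1/4$ in place of $2/\pi$ and
$1/\pi$.
\end{theorem}

\begin{proof}
We begin with the sphere. The intervals $I_n=[n^2-1,(n+1)^2-1)$, $n\ge1$,
partition $[0,\infty)$, and $I_n$ has length $2n+1$ and midpoint
$n(n+1)-\frac12$. Let $\theta_{nm}$ be the mean value of $F$ over
$I_n\times I_m$. Then $\theta_{nm}+\theta_{mn}=1$, and by the Cauchy--Schwarz
inequality
\[
\sum_{n\ge1}(2n+1)\theta_{nm}^2
\le\frac1{|I_m|}\int_{I_m}\int_0^\infty F(t,\tau)^2dt\,d\tau
=\frac\pi4\Bigl(m(m+1)-\frac12\Bigr).
\]
Hence the constants in Theorems~\ref{Th:S2} and~\ref{Th:vec} can be multiplied
by $\pi/4$.

On the torus let $\Pi_k$, $k\in\mathbb{Z}^2\setminus\{0\}$, project onto
$e^{ik\cdot x}/(2\pi)$, so that $\mu_k=1/(4\pi^2)$. Let $Q_k$ be the unit
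square $k+[-\frac12,\frac12)^2$, and for all $k,l\in\mathbb{Z}^2$ put
\[
\theta_{kl}=\int_{Q_l}\int_{Q_k}F(|\xi|^2,|\eta|^2)\,d\xi\,d\eta .
\]
Again $\theta_{kl}+\theta_{lk}=1$, and
\[
\sum_{k\in\mathbb{Z}^2}\theta_{kl}^2
\le\int_{Q_l}\int_{\mathbb{R}^2}F(|\xi|^2,|\eta|^2)^2d\xi\,d\eta
=\frac{\pi^2}4\Bigl(|l|^2+\frac16\Bigr).
\]
If $l\ne0$, then $|\eta|\ge\frac12$ on $Q_l$. Since
$1-F(t,\tau)\le t/(2\tau)$, we have
$\theta_{0l}\ge1-2\int_{Q_0}|\xi|^2d\xi=\frac23$, and so
$\theta_{0l}^2\ge\frac49>\frac{\pi^2}{24}$. Removing the term $k=0$ therefore
leaves $\sum_{k\ne0}\theta_{kl}^2\le\pi^2|l|^2/4$, and \eqref{gen} gives the
constant $1/4$.
\end{proof}

\begin{remark}
The constant on $\mathbb{S}^2$ and $\mathbb{T}^2$ cannot be smaller than the
semiclassical value $1/(2\pi)$, see \cite{ILZ}. Our bound is $\pi/2$ times this
value, and we do not claim that it is sharp.
\end{remark}

\begin{remark}
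Consider the Navier--Stokes system in a domain $\Omega\subset\mathbb{S}^2$ with
no-slip boundary conditions, viscosity $\nu$ and force $f$. The proof of
\cite[Theorem~3.1]{IL} bounds the fractal dimension of its global attractor by
\[
\frac1{2\pi}\Bigl(\frac{\mathrm{k}}2\Bigr)^{1/2}\frac{\|f\|\,|\Omega|}{\nu^2},
\]
where $\mathrm{k}$ is the Lieb--Thirring constant for divergence free fields.
With $\mathrm{k}=1/4$ the numerical factor $0.095\dots$ obtained there becomes
$1/(4\sqrt2\,\pi)=0.056\dots$\,.
\end{remark}

\end{document}
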